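\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
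\newcommand{\w}{\mathbf{w}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Brauer's inequality for fusion systems of small nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, Linckelmann, Lynd and Semeraro attach an integer $\kk(\F,\alpha)$ to a saturated fusion system $\F$ on a finite $p$-group $S$ and a compatible family $\alpha$ of cohomology classes. It plays the role of the number of irreducible characters in a block. In analogy with Brauer's $\kk(B)$-conjecture, they conjecture that $\kk(\F,\alpha)\leq |S|$. We prove this for all $\F$ and $\alpha$ as soon as $p$ exceeds a fixed polynomial in the nilpotency class of $S$. The order and the rank of $S$ are unrestricted, and $\F$ may be exotic. Unless $S$ is normal in $\F$, the inequality holds with a fixed power of $p$ to spare.
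\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and let $k$ be an algebraic closure of $\FF_p$. Consider a triple $(S,\F,\alpha)$, where $\F$ is a saturated fusion system on a finite $p$-group $S$, and $\alpha=(\alpha_Q)_{Q\in\F^c}$ is a family of classes $\alpha_Q\in H^2(\Out_\F(Q),k^\times)$ which is $\F$-compatible in the sense of \cite[Definition 4.1]{KLLS}. Our notation for fusion systems is that of \cite{AKO}. We write $z(A)$ for the number of isomorphism classes of simple projective modules of a $k$-algebra $A$, and $\kk(G)$, $\kk(B)$ for the number of ordinary irreducible characters of a finite group $G$ or a block $B$. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} define
\[
\w(\F,\alpha)=\sum_{Q\in\F^c/\F} z(k_\alpha\Out_\F(Q)),\qquad
\kk(\F,\alpha)=\sum_{x\in[S/\F]}\w(C_\F(x),\alpha(x)).
\]
Here $x$ runs over fully centralized representatives of the $\F$-classes of elements of $S$, and $\alpha(x)$ is the family induced on $C_\F(x)$.

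If the triple comes from a block $B$, then Alperin's weight conjecture (AWC) gives $\kk(\F,\alpha)=\kk(B)$. A proof of AWC is given in the recent preprint \cite{OpenAI}. Brauer's conjecture that $\kk(B)\leq|S|$ thereby becomes a statement about the triple alone. Conjecture 2.1 of \cite{KLLS} predicts that the block is irrelevant, so that
\begin{equation}\label{e:conj}
\kk(\F,\alpha)\leq |S|
\end{equation}
for every triple $(S,\F,\alpha)$.

For $p$-solvable fusion systems, \eqref{e:conj} follows from the $\kk(GV)$-theorem \cite{GMRS}; see \cite[Section 2]{KLLS}. Exotic systems have been treated one family at a time, starting from a list of their centric radical subgroups. The inequality was checked in this way for extraspecial groups of order $p^3$ in \cite{KLLS,KLLS2}, and for the Parker--Semeraro systems in \cite{KSST}. Related weight counts for the Benson--Solomon systems and for systems arising from $p$-compact groups are in \cite{LyndSemeraro,KMS}. The obstacle to a general argument is that an exotic system has no character table. The orthogonality relations which underlie the Brauer--Feit bound \cite{BrauerFeit} are not available, and one needs some other way to control the centric radical subgroups. We give such an argument when the nilpotency class of $S$ is small compared with $p$.

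\begin{Thm}\label{t:main}
There is an absolute constant $C$ with the following property. Let $S$ be a finite $p$-group of nilpotency class at most $c\geq1$, where $p\geq Cc^{100}$. Then
\[
\kk(\F,\alpha)\leq|S|
\]
for every saturated fusion system $\F$ on $S$ and every $\F$-compatible family $\alpha$. The inequality is strict if $S$ is nonabelian.
\end{Thm}

Nothing is assumed about the order, rank or exponent of $S$, or about the $p'$-automorphisms in $\F$. For each large prime, the theorem applies to infinitely many exotic systems; see Section \ref{s:example}.

For a fully normalized $\F$-centric subgroup $Q$, let $L_Q$ be a model of $N_\F(Q)$ \cite[Proposition C]{BCGLO}. This is a finite group with Sylow $p$-subgroup $N_S(Q)$, in which $Q$ is normal and self-centralizing, and $L_Q/Q\cong\Out_\F(Q)$. Theorem \ref{t:main} is deduced from the following sharper statement.

\begin{Thm}\label{t:gap}
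With the hypotheses of Theorem \ref{t:main}, suppose that $\F\neq N_\F(S)$. Then
\[
\kk(\F,\alpha)\ \leq\sum_{Q\in\F^{cr}/\F}\kk(L_Q)\ \leq\ 2p^{-1/8}\,|S|.
\]
\end{Thm}

\begin{Cor}\label{c:main}
Let $c\geq 1$. For all but finitely many primes $p$ the following hold.
\begin{enumerate}
\item Conjecture 2.1 of \cite{KLLS} is true for all $p$-groups of class at most $c$, and in particular for all groups of order at most $p^{c+1}$.
\item If a $p$-block $B$ and its Brauer pairs satisfy AWC, and a defect group $S$ of $B$ has class at most $c$, then $\kk(B)\leq|S|$.
\end{enumerate}
\end{Cor}

By \cite{OpenAI}, the assumption on AWC in (2) can be dropped. None of our proofs uses that preprint. They do use the classification of finite simple groups, in particular through the $\kk(GV)$-theorem and Proposition \ref{p:lie}, but no classification of fusion systems. We do not settle \eqref{e:conj} when the class of $S$ is large compared with $p$. The exponents $100$ and $1/8$ have not been optimized.

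The idea of the proof is as follows. If $Q<S$ is centric radical, then $O^{p'}(\Out_\F(Q))$ is a product of groups of Lie type in characteristic $p$. A principal $\SL_2$ in this group provides an automorphism $t$ of $S$, which grades the Lie ring of $S$, and an element $e\in S$ of degree $2$. We show that $Q$ can be recovered from the pair $(t,e)$. Counting the possible elements $e$ then gives
\[
\sum_Q|S:Q|^{-1/2}\leq 1,
\]
where $Q$ runs over the subgroups belonging to a fixed $t$. The number of automorphisms $t$ is not bounded in terms of $p$ and $c$. However, they generate an abelian group, and if there are many of them, then this group forces each $\kk(L_Q)$ to be correspondingly small.

Several of the tools are classical. The passage from unipotent elements to Lie algebras is in the spirit of Nori \cite{Nori} and Serre \cite{Serre}. The recovery of $Q$ is a Lefschetz decomposition. The maps in Lemmas \ref{l:layers} and \ref{l:rigid} are prolongations in the sense of Tanaka \cite{Tanaka}. That the automorphisms $t$ commute comes from Frobenius' proof of Jordan's theorem.

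Section \ref{s:background} collects facts on class numbers and fusion systems, and Section \ref{s:bounded} describes the groups $\Out_\F(Q)$. Centric radical subgroups are counted in Section \ref{s:towards}. Theorems \ref{t:gap} and \ref{t:main} are proved in Sections \ref{s:gap} and \ref{s:main}. Section \ref{s:example} illustrates the argument on a family of exotic systems, and the Appendix contains the proof of Proposition \ref{p:lie}.

\section{Background material}\label{s:background}

\begin{Lem}[Nagao, Gallagher; see \cite{Gallagher}]\label{l:classes}
Let $G$ be a finite group, $H\leq G$ and $N\unlhd G$.
\begin{enumerate}
\item $\kk(G)\leq|G:H|\,\kk(H)$ and $\kk(H)\leq|G:H|\,\kk(G)$.
\item At most $\kk(G_\mu/N)$ irreducible characters of $G$ lie over a given $\mu\in\Irr(N)$.
\item $\kk(G/N)\leq\kk(G)\leq\kk(N)\,\kk(G/N)$.
\end{enumerate}
\end{Lem}

\begin{Thm}[\cite{GMRS}]\label{t:kGV}
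If a $p'$-group $X$ acts faithfully on a finite $p$-group $P$, then $\kk(P\rtimes X)\leq|P|$.
\end{Thm}

This is usually stated for elementary abelian $P$. The general case follows from Lemma \ref{l:classes}(3) with $N=\Phi(P)$. We need a version which records the action on $\Phi(P)$.

\begin{Lem}\label{l:saving}
In Theorem \ref{t:kGV}, suppose that $p\geq5$ and that $\T\leq X$ is abelian of exponent dividing $p-1$. Then
\[
\kk(P\rtimes X)\leq|P|\cdot|\T/C_\T(\Phi(P))|^{-1/2}.
\]
\end{Lem}

\begin{proof}
Put $\Phi=\Phi(P)$ and $W=P/\Phi$, so that $X$ is faithful on $W$. Every subgroup of $W\rtimes X$ is conjugate to some $W_1\rtimes X_1$ with $W_1\leq W$ and $X_1\leq X$. By Maschke's theorem this is a quotient of $W\rtimes X_1$, so it has at most $|W|$ classes. By Lemma \ref{l:classes}(2), $\kk(P\rtimes X)$ is at most $|W|$ times the number of $\T$-orbits on $\Irr(\Phi)$. By the Glauberman correspondence, $\tau\in\T$ fixes at most $|C_\Phi(\tau)|$ irreducible characters of $\Phi$. Thus $\kk(P\rtimes X)/|P|$ is at most the average of $|C_\Phi(\tau)|/|\Phi|$ over $\T$.

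The group $\Phi$ has a $\T$-invariant series with factors of order $p$. Let $\chi_1,\dots,\chi_n$ be the characters of $\T$ on these factors. Then $|C_\Phi(\tau)|/|\Phi|=\prod_i f_i(\tau)$, where $f_i(\tau)$ is $1$ if $\chi_i(\tau)=1$ and is $1/p$ otherwise. Set $\T_i=\bigcap_{l\leq i}\ker\chi_l$ and $n_i=|\T_{i-1}:\T_i|<p$. On a coset of $\T_{i-1}$, the functions $f_1,\dots,f_{i-1}$ are constant, and the average of $f_i$ is at most $\min(1,1/n_i+1/p)\leq n_i^{-1/2}$. So the average of the product is at most $\prod_i n_i^{-1/2}=|\T:C_\T(\Phi)|^{-1/2}$.
\end{proof}

If $Q$ is fully normalized, then $\alpha$ induces a compatible family $\alpha(Q)$ on $N_\F(Q)$, by \cite[Proposition 4.6]{KLLS}.

\begin{Lem}\label{l:cover}
For any triple $(S,\F,\alpha)$ we have
\[
\kk(\F,\alpha)\leq\sum_{Q\in\F^{cr}/\F}\kk(N_\F(Q),\alpha(Q)),
\]
where the representatives $Q$ are fully normalized.
\end{Lem}

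\begin{proof}
By \cite[Lemma 5.7]{KLLS},
\begin{equation}\label{e:positive}
\kk(\F,\alpha)=\sum_{R\in\F^c/\F}\ \sum_{x\in Z(R)/\Out_\F(R)}z(k_\alpha C_{\Out_\F(R)}(x)).
\end{equation}
Let $R$ be centric and fully normalized. If $R$ is not radical, then the preimage of $O_p(\Aut_\F(R))$ in $N_S(R)$ is larger than $R$, and every element of $\Aut_\F(R)$ extends to an automorphism of it. Move this larger group to a fully normalized one and repeat. After replacing $R$ by an $\F$-conjugate, we obtain one of the chosen representatives $Q$ such that $R\leq Q$ and every element of $\Aut_\F(R)$ extends to $\Aut_\F(Q)$.

Now $R$ is centric in $N_\F(Q)$ and has the same automizer there as in $\F$. The stabilizer of $R$ in $\Aut_\F(Q)$ maps onto $\Aut_\F(R)$ with kernel a $p$-group, so compatibility gives $\alpha(Q)_R=\alpha_R$. Hence the term of $R$ in \eqref{e:positive} also occurs in the corresponding sum for $N_\F(Q)$. All terms are nonnegative, and the lemma follows.
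\end{proof}

From now on $S$ has class at most $c$ and $p\geq Cc^{100}$. The constant $C$ is taken large enough for the finitely many estimates below.

Since $c<p$, the Lazard correspondence \cite[Chapter 10]{Khukhro} makes $S$ a Lie ring. Subgroups are the same as subrings, and normalizers, centres and automorphisms agree in the two structures. Conjugation by $x$ is $\exp(\ad x)$, and $\Phi(P)=pP+[P,P]$ for $P\leq S$. We write $\lambda_1(P)=P$ and $\lambda_{n+1}(P)=p\lambda_n(P)+[\lambda_n(P),P]$.

\section{Groups with a bounded module}\label{s:bounded}

Let $H$ be a finite group with Sylow $p$-subgroup $U$. A finite-dimensional $H$-module $V$ in characteristic $p$ is \emph{$a$-bounded} if $[V,U,\dots,U]=0$, with $a$ copies of $U$. This property passes to subquotients, duals and subgroups. The tensor product of an $a$-bounded and a $b$-bounded module is $(a+b-1)$-bounded.

If $P\leq S$ is fully normalized, then each $\lambda_n(P)/\lambda_{n+1}(P)$ is a $c$-bounded $\Out_\F(P)$-module, and the kernel of the action on $P/\Phi(P)$ is a $p$-group. So the next result, proved in the Appendix, applies to $\Out_\F(P)$.

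\begin{Prop}\label{p:lie}
Let $H$ have a $c$-bounded $\FF_pH$-module $V$ such that $C_H(V)$ is a $p$-group.
\begin{enumerate}
\item Every nonabelian simple section of $H$ of order divisible by $p$ is of Lie type in characteristic $p$.
\item $O^{p'}(H/O_p(H))$ is a central product of quasisimple groups of Lie type in characteristic $p$.
\end{enumerate}
\end{Prop}

\begin{Cor}\label{c:cover}
We have $\kk(\F,\alpha)\leq\sum_{Q\in\F^{cr}/\F}\kk(L_Q)$.
\end{Cor}

\begin{proof}
By \cite[Proposition 4.8]{KLLS}, the pair $(N_\F(Q),\alpha(Q))$ is realized by a block $B$ of a central $p'$-extension $\widehat L$ of $L_Q$. Sp\"ath \cite[Theorems A and C]{Spaeth} proved AWC for all blocks of a finite group whose nonabelian simple sections of order divisible by $p$ are of Lie type in characteristic $p$. By Proposition \ref{p:lie}(1), this covers all subgroups of $\widehat L$. Hence $\kk(N_\F(Q),\alpha(Q))=\kk(B)$ by \cite[Proposition 4.5]{KLLS}. Finally, $\kk(B)\leq\kk(L_Q)$ by Lemma \ref{l:classes}(2), and Lemma \ref{l:cover} applies.
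\end{proof}

Suppose in Proposition \ref{p:lie} that $O_p(H)=1$, and put $K=O^{p'}(H)$. Then $K$ is a central quotient of $\K(\FF_p)$, where $\K$ is a product of Weil restrictions of simply connected, absolutely almost simple groups over fields $\FF_{q_i}$. Let $r$ be the absolute rank of $\K$ and $j$ its number of positive roots. Thus $|U|=p^j$ and $r\leq j$. The centre of $\K$ has order at most $2^r$, and its Weyl group has order at most $2^j$. By the Bruhat decomposition,
\begin{equation}\label{e:sylows}
H\text{ has at most }2^j|U|\leq|U|^2\text{ Sylow $p$-subgroups.}
\end{equation}

Since $U$ is faithful on $V$, it has exponent dividing $p$ and class less than $c$. The Coxeter numbers of the simple factors of $\K$ are therefore at most $c$. So $\K$ has an exponential map, which identifies the Lie ring $U$ with the rational points of the nilradical of a Borel subalgebra \cite[2.2]{BDP}.

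Choose a rational maximal torus $\mathbf T$ of this Borel subgroup and a Frobenius-stable pinning. The principal homomorphisms of the simple factors \cite[\S2]{Serre} give a homomorphism
\[
\Sigma=\prod_i\SL_2(q_i)\longrightarrow K.
\]
Let $A=\SL_2(p)$, embedded diagonally in $\Sigma$, and fix a generator $\zeta$ of $\FF_p^\times$. Let $t$ and $\exp e$ be the images in $K$ of the elements $\left(\begin{smallmatrix}\zeta&0\\0&\zeta^{-1}\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $A$. We call $(t,e)$ a \emph{principal pair} for $(H,U)$. It has the following properties.
\begin{enumerate}
\item[(P1)] We have $U=U_2\oplus U_4\oplus\cdots$, where $U_{2i}$ comes from the roots of height $i$, and $t$ acts on $U_{2i}$ as $\zeta^{2i}$. The element $e\in U_2$ is the sum of the simple root vectors, and $|U_2|=p^r$.
\item[(P2)] The centralizer $\fe$ of $e$ in $U_2$ is the logarithm of the image of the upper unitriangular subgroup of $\Sigma$. Indeed, a combination of simple root vectors commutes with $e$ exactly when its coefficients agree along each edge of the Dynkin diagram.
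\item[(P3)] There are at least $3^{-r}|U_2|$ elements $e'$ such that $(t,e')$ is a principal pair. Indeed, $|\mathbf T(\FF_p)|\geq(p-1)^r$, and the stabilizer of $e$ in $\mathbf T$ is the centre of $\K$.
\end{enumerate}
Elements of the Lie ring $U$ act on $c^2$-bounded modules as the logarithms of the corresponding group elements. Let $f$ be the logarithm of the action of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\in A$.

\begin{Lem}\label{l:sl2}
\begin{enumerate}
\item For $a\leq c^2$, an $a$-bounded $A$-module is a direct sum of symmetric powers $\Sym^l$ of the natural module, with $l<a$. In particular it is graded by $t$, and $e^i$ maps degree $-i$ bijectively onto degree $i$ for all $i\geq0$.
\item Let $X$ be a $c$-bounded $k\Sigma$-module, and let $\fh\subseteq\End(X)$ be the $k$-span of $[\fe,f]$. Then $\fh$ is commutative and acts diagonalizably. The Weyl element of $A$ acts on $\fh$ as $-1$.
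\end{enumerate}
\end{Lem}

\begin{proof}
A simple $k\Sigma$-module is a tensor product of Frobenius twists of modules $\Sym^{l_\nu}$ with $l_\nu<p$. The largest Jordan block of $\exp e$ on it has size $\min(p,1+\sum l_\nu)$. So $\sum l_\nu<a$ if the module is $a$-bounded. Two simple $k\SL_2(q)$-modules with parameters $(l_\nu)$ and $(l'_\nu)$ have a nonsplit extension only if $l_\nu+l'_\nu\geq p-3$ for some $\nu$ \cite[Corollary 4.5]{AJL}. By the K\"unneth formula, every $a$-bounded $k\Sigma$-module is therefore semisimple. The case $\Sigma=A$ gives (1). On a tensor product as above, $\fe$ acts through linear combinations of the raising operators of the tensor factors, and $f$ is the sum of the lowering operators. This gives (2).
\end{proof}

An automorphism of an $\FF_p$-vector space is \emph{small} if it is diagonalizable and its eigenvalues have the form $\zeta^i$ with $|i|<c^2$.

\begin{Lem}\label{l:small}
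Let $H$ and $V$ be as in Proposition \ref{p:lie}. If $s\in H$ is small on $V$, then $s$ normalizes a Sylow $p$-subgroup of $H$.
\end{Lem}

\begin{proof}
Let $X$ be a maximal $s$-invariant $p$-subgroup, so that $X=O_p(N_H(X))$. Replace $H$ by $N_H(X)/X$, and $V$ by the direct sum of its composition factors for $N_H(X)$. Now $V$ is faithful and semisimple, and $s$ normalizes no nontrivial $p$-subgroup. We must show that $K=O^{p'}(H)$ is trivial.

By Steinberg's theorems \cite[\S\S10, 13]{Steinberg}, $s$ induces an $\FF_p$-automorphism of $\K$, and $k\otimes V$ extends uniquely to a direct sum of simple $\K$-modules with $p$-restricted highest weights. The differential embeds $\fk=\operatorname{Lie}(\K)(\FF_p)$ in $\End(k\otimes V)$. By uniqueness, this embedding is $s$-equivariant. So $s$ is diagonalizable on $\fk$, with eigenvalues $\zeta^i$, $|i|<2c^2$.

Let $x\in\fk$ be an eigenvector with $i\neq0$. Then $\ad x$ shifts degrees by $i$, so $x$ is nilpotent. But then $s$ normalizes $\langle\exp x\rangle\neq1$, which is excluded. Hence $s$ centralizes $\fk$, and so it centralizes every $p$-element of $K$. It follows that $K=1$.
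\end{proof}

\section{Towards Theorem \ref{t:gap}}\label{s:towards}

In this section $Q<S$ is a fully normalized centric radical subgroup. We put
\[
T=N_S(Q),\qquad H=\Out_\F(Q),\qquad U=T/Q,\qquad V=Q/\Phi(Q).
\]
Thus $O_p(H)=1$, the group $U\neq1$ is a Sylow $p$-subgroup of $H$, and $V$ is a faithful $c$-bounded $H$-module.

\begin{Def}
Let $T\leq P\leq S$. A $p'$-element $t\in\Aut_\F(P)$ is \emph{adapted} to $Q$ if $t(Q)=Q$ and the image of $t$ in $H$ is the first member of a principal pair for $(H,U)$. For $t\in\Aut_\F(S)$, let $\Q(t)$ be the set of fully normalized centric radical subgroups $Q<S$ to which $t$ is adapted.
\end{Def}

The aim of the section is to prove the following two propositions.

\begin{Prop}\label{p:exists}
Every $\F$-class of proper centric radical subgroups has a member $Q$ such that
\begin{enumerate}
\item $Q\in\Q(t)$ for some $t\in\Aut_\F(S)$, and
\item the elements of $\Aut_\F(Q)$ which extend to $\Aut_\F(S)$ form a subgroup of index at most $|S:Q|^2$.
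\end{enumerate}
\end{Prop}

\begin{Prop}\label{p:kraft}
For every $t\in\Aut_\F(S)$ we have $\displaystyle\sum_{Q\in\Q(t)}|S:Q|^{-1/2}\leq1$.
\end{Prop}

Given $T\leq P\leq S$, define additive subgroups of $P$ by
\[
P^0=Q,\qquad P^{n+1}=\{y\in P\mid [y,Q]\subseteq P^n\}.
\]
They are stable under $\ad T$, and $P^1=T$, $P^c=P$.

\begin{Lem}\label{l:layers}
Let $t\in\Aut_\F(P)$ be adapted to $Q$.
\begin{enumerate}
\item For $n\geq0$ there is an embedding $P^{n+1}/P^n\to\Hom(V^{\otimes n},U)$ which commutes with $t$ and with the action of $T$.
\item We have $P=\bigoplus_{|i|<c^2}P_i$, where $t$ acts on $P_i$ as the $i$-th power of the Teichm\"uller lift of $\zeta$. Moreover $[P_i,P_l]\subseteq P_{i+l}$, where $P_i=0$ for $|i|\geq c^2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Send $y\in P^{n+1}$ to the map $(x_1,\dots,x_n)\mapsto[y,x_1,\dots,x_n]+Q$ from $Q^n$ to $U$. This map vanishes if some $x_i$ lies in $pQ$, because $pU=0$. It vanishes if some $x_i$ lies in $[Q,Q]$, by the Jacobi identity. It is identically zero exactly when $y\in P^n$. This proves (1).

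By Lemma \ref{l:sl2}(1), the eigenvalues of $t$ on each $\lambda_n(Q)/\lambda_{n+1}(Q)$ are $\zeta^i$ with $|i|\leq c-1$. On $U\subseteq\End(V)$ we have $|i|\leq2(c-1)$. By (1), on each $P^{n+1}/P^n$ we have $|i|\leq(c-1)^2+2(c-1)<c^2$. Since $t$ is a $p'$-element and $p-1>3c^2$, (2) follows.
\end{proof}

We use subscripts in the same way for the homogeneous components of any $t$-invariant subquotient.

\begin{proof}[Proof of Proposition \ref{p:exists}]
Start with a fully normalized $Q=R_0$ and $R_1=T$. The first member of a principal pair normalizes $U$. By the extension axiom it lifts to an element $t\in\Aut_\F(R_1)$, which we may take to be a $p'$-element.

Suppose that we have $R_0<\dots<R_i<S$, where $R_l$ is fully normalized and $R_{l+1}=N_S(R_l)$ for $l<i$, and that $t\in\Aut_\F(R_i)$ is adapted to $R_0$. These conditions persist when the data are transported along an $\F$-morphism $R_i\to S$, since the normalizers of $R_0,\dots,R_{i-1}$ already have maximal order. So we may assume that $R_i$ is fully normalized. By Lemma \ref{l:layers}, $t$ is small on $R_i/\Phi(R_i)$. By Lemma \ref{l:small}, after transporting along an element of $\Aut_\F(R_i)$ we may assume that $t$ normalizes $\Aut_S(R_i)$. Then $t$ extends to a $p'$-element of $\Aut_\F(R_{i+1})$, where $R_{i+1}=N_S(R_i)$. This process reaches $S$, which proves (1).

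Let $X_i$ be the stabilizer of $Q=R_0$ in $\Aut_\F(R_i)$. The elements of $X_{i+1}$ stabilize $R_1,\dots,R_i$. By the extension axiom, their restrictions to $R_i$ form the normalizer of $\Aut_S(R_i)$ in $X_i$. Its index in $X_i$ is at most the number of Sylow $p$-subgroups of $\Out_\F(R_i)$. This is at most $|R_{i+1}:R_i|^2$, by \eqref{e:sylows} applied to $\Out_\F(R_i)/O_p(\Out_\F(R_i))$. Taking the product over $i$ gives (2).
\end{proof}

For the rest of the section let $t\in\Aut_\F(S)$ be adapted to $Q$. Let $e\in U_2$ form a principal pair with the image of $t$, and let $\hat e\in T_2$ be any lift of $e$.

\begin{Lem}\label{l:lefschetz}
\begin{enumerate}
\item For $i\geq0$, the map $(\ad\hat e)^i\colon Q_{-i}\to Q_i$ is bijective.
\item For $i\geq-1$, the map $(\ad\hat e)^{i+2}$ is injective on $(S/Q)_{-i}$.
\item The additive group $Q$ is generated by the elements $(\ad\hat e)^lx$ with $l\geq0$, where $x\in S_{-i}$ and $(\ad\hat e)^{i+1}x=0$ for some $i\geq0$. In particular, $Q$ is determined by $t$ and $\hat e$.
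\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) holds on each $\lambda_n(Q)/\lambda_{n+1}(Q)$ by Lemma \ref{l:sl2}(1), and hence on $Q$.

The injectivity in (2) passes to submodules and to extensions. By Lemma \ref{l:layers} it suffices to check it on $X\otimes U$, where $X=(V^*)^{\otimes n}$ and $n<c$. The $A$-module $X$ is $c^2$-bounded. Filter $U$ by degree. The resulting factors of $X\otimes U$ are the spaces $X\otimes U_l$ with $l\geq2$, on which $e$ acts through $X$ alone. The part of degree $-i$ is $X_{-i-l}\otimes U_l$, and $e^{i+l}$ is injective on it. This proves (2).

By (2), the elements listed in (3) lie in $Q$. Conversely, let $x\in Q_{-i}$ with $i\geq0$. By (1) there is $x'\in Q_{-i-2}$ with $(\ad\hat e)^{i+2}x'=(\ad\hat e)^{i+1}x$. Then $x-[\hat e,x']$ is one of the listed elements. By downward induction on $i$, the subgroup they generate contains every $Q_{-i}$ with $i\geq0$. By (1) it is all of $Q$.
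\end{proof}

To count the elements $\hat e$, we need to know that $S/T$ is not concentrated in degree $2$. This rests on the next lemma.

\begin{Lem}\label{l:rigid}
Let $M\subseteq\Hom(V,\fe)$ be a subspace of the image of $S^2/S^1$. If $M$ is stable under precomposition with $A$, then $M=0$.
\end{Lem}

\begin{proof}
Consider the graded Lie algebra
\[
\fg=\bigoplus_{n\geq1}\fg^n,\qquad \fg^n=k\otimes\lambda_n(Q)/\lambda_{n+1}(Q).
\]
The group $\Sigma$ acts on $\fg$ by automorphisms, and $U$ acts faithfully by derivations. Let $\fh\subseteq\End(\fg)$ be as in Lemma \ref{l:sl2}(2). It consists of derivations, since $f$ is conjugate to $-e$.

Let $\mathcal D$ be the space of pairs $(D,\delta)$ with the following properties. The linear map $D\colon\fg\to\fg$ sends $\fg^{n+1}$ to $\fg^n$ and $\fg^1$ to $0$. The linear map $\delta$ sends $\fg^1$ to endomorphisms of $\fg$ preserving each $\fg^n$. Finally, for $x\in\fg^1$ and $v\in\fg^n$,
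\begin{equation}\label{e:prolong}
D[x,v]=\begin{cases}\delta(x)v+[x,Dv]&\text{if }n\geq2,\\ \delta(x)v-\delta(v)x&\text{if }n=1.\end{cases}
\end{equation}
Graded automorphisms and derivations of $\fg$ act naturally on $\mathcal D$.

If $y\in S^2$, then $\ad y$ maps $Q$ into $T$. As $pT\subseteq Q$, induction shows that it maps $\lambda_{n+1}(Q)$ into $\lambda_n(Q)$ for $n\geq1$. So it defines a pair $(D,\delta)\in\mathcal D$, in which $\delta$ is the image of $y$ in $\Hom(V,U)$.

Suppose that $0\neq\delta_0\in M$. For $g\in A$, the map $\delta_0\circ g$ lies in $M$. Applying $g$ to a pair for this map, we see that $x\mapsto g\delta_0(x)g^{-1}$ is the second member of a pair in $\mathcal D$. Take $g=\exp(f)$ and $g=\exp(-f)$ and subtract. It follows that the same is true of $x\mapsto[\delta_0(x),f]$. This map is nonzero and takes values in $\fh$.

Decompose this pair into $\fh$-eigenvectors. We obtain a pair $(D,\delta)$ of $\fh$-weight $-\mu$, where $\delta\neq0$ has values in $\fh$ and vanishes on all $\fh$-weight spaces of $\fg^1$ except that of weight $\mu$. Choose $x$ in this weight space with $h=\delta(x)\neq0$. Put $a=\mu(h)$ and $b=\ad x$. Then
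\[
[h,b]=ab,\qquad [h,D]=-aD,\qquad b^c=0.
\]
Moreover, \eqref{e:prolong} gives
\begin{equation}\label{e:commutator}
bDv=Dbv-hv
\end{equation}
whenever $v\in\fg^n$ with $n\geq2$, and whenever $v\in\fg^1$ is an eigenvector of $h$ with eigenvalue different from $a$.

Let $n$ be maximal such that $h\fg^n\neq0$, and let $\beta\neq0$ be an eigenvalue of $h$ on $\fg^n$. By Lemma \ref{l:sl2}(2), $-\beta$ is one as well. Since $p>4c$, we can choose the sign so that
\begin{equation}\label{e:sign}
2\beta\neq ia\qquad(0\leq i\leq2c).
\end{equation}
Let $0\neq v\in\fg^n$ with $hv=\beta v$.

We may assume that $Dbv=0$. Indeed, suppose that $v'=Dbv\neq0$. Then $bv\in\fg^{n+1}$ is a nonzero eigenvector of $h$ with eigenvalue $\beta+a$, so $\beta+a=0$ by the choice of $n$. The vector $b^2v\in\fg^{n+2}$ has eigenvalue $a\neq0$ and therefore vanishes. By \eqref{e:commutator}, $bv'=Db^2v-hbv=0$. So we may replace $v$ by $v'$.

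The vector $D^iv$ has eigenvalue $\beta-ia$, which differs from $a$ for $0\leq i<c$ by \eqref{e:sign}. So \eqref{e:commutator} applies to it, and induction gives
\[
bD^{i+1}v=-(i+1)\bigl(\beta-\tfrac{ia}2\bigr)D^iv\qquad(0\leq i<c).
\]
None of these coefficients vanishes, again by \eqref{e:sign}. Hence $b^cD^cv\neq0$, contrary to $b^c=0$.
\end{proof}

\begin{Lem}\label{l:half}
The map $\ad\hat e\colon(S/T)_2\to(S/T)_4$ is injective. In particular, $|(S/T)_2|\leq|S:T|^{1/2}$.
\end{Lem}

\begin{proof}
Otherwise, for some $n\geq1$, the image of $S^{n+1}/S^n$ in $X\otimes U$ contains a nonzero element $\psi$ of degree $2$ with $e\psi=0$. Here $X=(V^*)^{\otimes n}$. Write $X=X^A\oplus X'$ as an $A$-module. The map $e$ is injective on $X'_i$ for $i\leq0$. Filtering $U$ by degree as before, we see that $e$ is injective on $(X'\otimes U)_2$. Thus $\psi\in X^A\otimes U_2$, and so $\psi\in X^A\otimes\fe$.

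In other words, $\psi$ is a multilinear map $V^n\to\fe$ with $\psi(gv_1,\dots,gv_n)=\psi(v_1,\dots,v_n)$ for all $g\in A$. The maps $\psi(v_1,\dots,v_{n-1},-)$ therefore span a nonzero subspace of $\Hom(V,\fe)$ which is stable under precomposition with $A$. If $\psi$ comes from $y\in S^{n+1}$, then these maps come from the elements $[y,x_1,\dots,x_{n-1}]\in S^2$ with $x_i\in Q$. This contradicts Lemma \ref{l:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:kraft}]
We may assume that $\Q(t)$ is nonempty. The grading of $S$ then depends only on $t$. For $Q\in\Q(t)$, consider the set of all possible elements $\hat e\in T_2$. By (P3) it has at least $3^{-r}|T_2|$ members. Since $3^r\leq|T:Q|^{1/2}$, Lemma \ref{l:half} shows that this number is at least $|S:Q|^{-1/2}|S_2|$. By Lemma \ref{l:lefschetz}(3), different subgroups $Q$ give disjoint subsets of $S_2$.
\end{proof}

\section{Proof of Theorem \ref{t:gap}}\label{s:gap}

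Assume that $\F\neq N_\F(S)$. By Alperin's fusion theorem, there is a proper centric radical subgroup. We bound $\kk(L_Q)$ in two ways. The first bound depends only on $Q$.

\begin{Lem}\label{l:first}
If $Q<S$ is fully normalized and centric radical, then $\kk(L_Q)\leq|S:Q|^{-19/20}|S|$.
\end{Lem}

\begin{proof}
Let $H=L_Q/Q$, and let $K$, $\K$ and $j$ be as in Section \ref{s:bounded}. Below, the $C_i$ are absolute constants. Since $p^j\leq|S:Q|$, it suffices to show that $\kk(L_Q)\leq C_0^j|Q|$.

Let $K_1,\dots,K_m$ be the components of $K$, and let $Y=C_H(K)$, a $p'$-group. The group $H/KY$ has a normal subgroup which embeds in $\prod_i\Out(K_i)$, with quotient a permutation group of degree $m\leq j$. Such a permutation group has at most $5^{m-1}$ classes \cite{KovacsRobinson}. Hence $\kk(H/KY)\leq C_1^j$.

The group $\Gamma=\K(\FF_p)\times Y$ maps onto $KY$ and so acts on $\Irr(Q)$. By Lemma \ref{l:classes},
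\[
\kk(L_Q)\leq C_1^j\sum_{\mu\in\Irr(Q)/\Gamma}\kk(\Gamma_\mu).
\]
The sum is the number of $\Gamma$-orbits of pairs $(\gamma,\mu)$ with $\gamma\in\Gamma_\mu$. Write $\gamma=(su,y)$, where $su$ is the Jordan decomposition in $\K(\FF_p)$.

The connected reductive group $C_\K(s)$ is determined by a rational maximal torus and a set of positive roots. So there are at most $4^j$ possibilities for it up to $\K(\FF_p)$-conjugacy. As $p$ is a good prime, its group of rational points has at most $C_2^j$ unipotent classes, by the parametrization of these classes in each simple type \cite{LiebeckSeitz}.

Fix $C_\K(s)$ and $u$, and let $Z$ be the group of rational points of the centre of $C_\K(s)$. This is a $p'$-group which contains $s$ and centralizes $u$. If $(su,y)$ fixes $\mu$, then so does its $p'$-part $(s,y)$. Thus the number of orbits belonging to our choice is at most the number of $(Z\times Y)$-orbits of pairs $(x,\mu)$ with $x\in(Z\times Y)_\mu$. Lift the outer action of $Z\times Y$ to an action on $Q$. By coprime Clifford theory, the last number equals $\kk(Q\rtimes(Z\times Y))$. The kernel of the action has order at most $|Z(\K)|\leq2^j$. So this class number is at most $2^j|Q|$, by Theorem \ref{t:kGV} and Lemma \ref{l:classes}(3). We may take $C_0=8C_1C_2$.
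\end{proof}

The second bound involves all the adapted automorphisms at once. Let $E$ be a complement to $\Inn(S)$ in $\Aut_\F(S)$, and put
\[
\Lambda=\{t\in E\mid\Q(t)\neq\varnothing\},\qquad \T=\langle\Lambda\rangle\unlhd E.
\]
Every $p'$-element of $\Aut_\F(S)$ is $\Inn(S)$-conjugate into $E$. So in Proposition \ref{p:exists} we may take $t\in\Lambda$. In particular, $\Lambda$ is nonempty.

Write $t\sim t'$ if $t,t'\in\Lambda$ have the same restriction to $\Phi(S)$. Let $N$ be the number of equivalence classes, and let $n(t)$ be the size of the class of $t$. By Lemma \ref{l:lefschetz}(1),
\begin{equation}\label{e:frattini}
Q_i\subseteq\Phi(S)\qquad\text{for all }Q\in\Q(t)\text{ and }i>0.
\end{equation}

\begin{Lem}\label{l:torus}
The group $\T$ is abelian of exponent dividing $p-1$, and
\[
|\T/C_\T(\Phi(S))|\geq\max\bigl(N^{50},\,(p-1)/c^2\bigr).
\]
\end{Lem}

\begin{proof}
Lift the faithful representation of the $p'$-group $E$ on $S/\Phi(S)$ to a complex unitary representation, in such a way that $\zeta$ corresponds to $\exp(2\pi\sqrt{-1}/(p-1))$. By Lemma \ref{l:layers}, each $t\in\Lambda$ satisfies $\|t-1\|\leq2\pi c^2/(p-1)<1/2$ in the operator norm. By the lemma of Frobenius used in the proof of Jordan's theorem, any two such elements of a finite unitary group commute; see \cite[\S36]{CurtisReiner}. This proves the first assertion.

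On the factors of a $\T$-composition series of $\Phi(S)$, each $t\in\Lambda$ is described by a vector of integers of absolute value less than $c^2$. Put $b=2c^2$, so that $b^{50}<p-1$. By uniqueness of expansions in base $b$, the restriction of $\prod_{i=0}^{49}t_i^{\,b^i}$ to $\Phi(S)$ determines the restrictions of $t_0,\dots,t_{49}\in\Lambda$. This gives $N^{50}$ distinct restrictions.

Finally, if $Q\in\Q(t)$, then $e$ acts nontrivially on $Q/\Phi(Q)$, so $Q_i\neq0$ for some $0<i<c^2$. By \eqref{e:frattini}, $t$ has order at least $(p-1)/c^2$ on $\Phi(S)$.
\end{proof}

\begin{Lem}\label{l:fibre}
If $t\in\Lambda$ and $Q\in\Q(t)$, then $n(t)\leq|S:Q|^{1/8}$.
\end{Lem}

\begin{proof}
Decompose $S=\bigoplus_\chi S_\chi$ into nonzero eigenspaces for $\T$. For $s\in\Lambda$, let $\langle\chi,s\rangle\in\mathbb Z$ be the degree of $S_\chi$ in the grading defined by $s$. Call $\chi$ \emph{variable} if $\langle\chi,s\rangle$ is not constant as $s$ runs over the class of $t$.

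Let $\chi$ be variable, and choose $t'\sim t$ such that $\tau=t't^{-1}$ acts nontrivially on $S_\chi$. Since $\tau$ centralizes $\Phi(S)$, we have $S_\chi\cap\Phi(S)=0$. For the same reason, $[S_\chi,S_\psi]=0$ unless $\psi(\tau)=\chi(\tau)^{-1}$. Thus $S_\chi$ centralizes $\Phi(S)$. If $[S_\chi,S_\psi]\neq0$, then $\psi$ is variable, so $S_\psi$ centralizes $\Phi(S)$ too. The Jacobi identity now gives $[S_\chi,S]\subseteq Z(S)$.

Let $s\sim t$, choose $R\in\Q(s)$ with a corresponding element $\hat e$, and use the grading defined by $s$. Since $Z(S)\leq R$, Lemma \ref{l:lefschetz}(1) shows that $Z(S)$ lies in nonnegative degrees. We claim that
\begin{equation}\label{e:values}
\langle\chi,s\rangle\in\{-1,0\}\quad\text{or}\quad\langle\chi,s\rangle\geq2.
\end{equation}
Suppose that $i=\langle\chi,s\rangle\leq1$. As $[\hat e,S_\chi]\subseteq Z(S)\leq R$, Lemma \ref{l:lefschetz}(2) gives $S_\chi\subseteq R$. Then $i\neq1$ by \eqref{e:frattini}. Also $i\geq-1$ by Lemma \ref{l:lefschetz}(1), because $(\ad\hat e)^2S_\chi=0$. This proves \eqref{e:values}.

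If $S_\chi$ were central, then it would lie in $R$, and \eqref{e:frattini} would force $\langle\chi,s\rangle=0$ for every $s\sim t$. This is impossible for variable $\chi$. So there is a variable $\psi$ with $[S_\chi,S_\psi]\neq0$. This commutator lies in $\Phi(S)\cap Z(S)$. Hence
\[
g=\langle\chi,s\rangle+\langle\psi,s\rangle
\]
is nonnegative and independent of $s\sim t$. If $g=0$, then \eqref{e:values} for $\chi$ and $\psi$ gives $\langle\chi,s\rangle=0$ for all $s\sim t$, which is again impossible. So $g>0$.

Let $\Omega$ be the set of variable characters having positive degree for $t$. We have shown that $\chi$ or $\psi$ lies in $\Omega$. Therefore an element $s\sim t$ is determined by the integers $\langle\omega,s\rangle$ with $\omega\in\Omega$. By \eqref{e:frattini}, the subgroup $\bigoplus_{\omega\in\Omega}S_\omega$ meets $Q$ trivially, so $p^{|\Omega|}\leq|S:Q|$. Thus
\[
n(t)\leq(2c^2)^{|\Omega|}\leq|S:Q|^{1/8}.\qedhere
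\]
\end{proof}

\begin{Lem}\label{l:second}
Let $Q\in\Q(t)$ be as in Proposition \ref{p:exists}, with $t\in\Lambda$. Then
\[
\kk(L_Q)\leq|S:Q|^4N^{-25}|S|.
\]
\end{Lem}

\begin{proof}
Put $m=|S:Q|$, $T=N_S(Q)$, $G=S\rtimes E$ and $G_0=N_G(Q)$. Let $L_0$ be the preimage in $L_Q$ of $\Aut_{G_0}(Q)$. By Proposition \ref{p:exists}(2), $|L_Q:L_0|\leq m^2$.

Both $L_0$ and $G_0$ have $T$ as a normal Sylow $p$-subgroup, and in both groups $Q$ is self-centralizing. For $G_0$ this follows from Thompson's $A\times B$ lemma. Two $\F$-automorphisms of $T$ which agree on $Q$ differ by conjugation by an element of $Z(Q)$. So $L_0$ and $G_0$ induce the same group of automorphisms of $T$. Each is the semidirect product of $T$ with a complement to $\Inn(T)$ in that group. Hence $L_0\cong G_0$.

Let $G_1=S\T G_0=S\rtimes E_1$, where $\T\leq E_1\leq E$. The index $|G_1:G_0|$ is the number of $S\T$-conjugates of $Q$. Since $\T$ centralizes $t$, all $\T$-conjugates of $Q$ lie in $\Q(t)$. By Proposition \ref{p:kraft} there are at most $m^{1/2}$ of them. So $|G_1:G_0|\leq m^2$. Lemmas \ref{l:classes}(1), \ref{l:saving} and \ref{l:torus} now give
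\[
\kk(L_Q)\leq m^2\,\kk(G_0)\leq m^4\,\kk(G_1)\leq m^4N^{-25}|S|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
The first inequality is Corollary \ref{c:cover}. For the second, choose in each class of proper centric radical subgroups a member $Q\in\Q(t)$ as in Proposition \ref{p:exists}, with $t\in\Lambda$. Put $m=|S:Q|\geq p$. Combining Lemmas \ref{l:first} and \ref{l:second}, and then using Lemma \ref{l:fibre}, we get
\[
\frac{\kk(L_Q)}{|S|}\leq\bigl(m^{-19/20}\bigr)^{24/25}\bigl(m^4N^{-25}\bigr)^{1/25}\leq\frac{m^{-3/4}}{N}\leq\frac{p^{-1/8}}{N\,n(t)}\,m^{-1/2}.
\]
Since $\sum_{t\in\Lambda}1/n(t)=N$, Proposition \ref{p:kraft} yields
\[
\sum_{\substack{Q\in\F^{cr}/\F\\ Q\neq S}}\frac{\kk(L_Q)}{|S|}\leq\frac{p^{-1/8}}{N}\sum_{t\in\Lambda}\frac1{n(t)}\sum_{Q\in\Q(t)}|S:Q|^{-1/2}\leq p^{-1/8}.
\]
The remaining term is $\kk(L_S)=\kk(S\rtimes E)$. By Lemmas \ref{l:saving} and \ref{l:torus}, it is at most $c(p-1)^{-1/2}|S|\leq p^{-1/8}|S|$.
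\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\F\neq N_\F(S)$, then $\kk(\F,\alpha)<|S|$ by Theorem \ref{t:gap}. If $\F=N_\F(S)$, then $S$ is the only centric radical subgroup. Corollary \ref{c:cover} and Theorem \ref{t:kGV} give
\[
\kk(\F,\alpha)\leq\kk(S\rtimes\Out_\F(S))\leq|S|.
\]
The $p$-solvable group $S\rtimes\Out_\F(S)$ has a single block. Robinson \cite{Robinson} proved that Brauer's inequality is strict for blocks of $p$-solvable groups with nonabelian defect groups. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Take $p\geq Cc^{100}$. Part (1) is Theorem \ref{t:main}. In (2), the triple $(S,\F,\alpha)$ of $B$ satisfies $\kk(\F,\alpha)=\kk(B)$ by \cite[Proposition 4.5]{KLLS}, so (1) applies.
\end{proof}

\section{Example: the Clelland--Parker systems}\label{s:example}

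Let $q$ be a power of $p$ and let $3\leq n\leq p-1$. Let $V_n$ be the $n$-th symmetric power of the natural $\FF_q\SL_2(q)$-module, and let $X$ be a Sylow $p$-subgroup of $\SL_2(q)$. The group $S=V_n\rtimes X$ has order $q^{n+2}$ and class $n+1$. Clelland and Parker \cite{ClellandParker} constructed exotic fusion systems on $S$ in which $Q=Z(S)X$ is essential and is a natural module for $O^{p'}(\Out_\F(Q))\cong\SL_2(q)$; see also \cite{GPSvB}.

If $p\geq C(n+1)^{100}$, then Theorem \ref{t:main} applies for every $q$. It applies equally to every saturated fusion system on a direct or central product of any number of such groups.

Here the grading of Section \ref{s:towards} is easy to describe. For a suitable $t$ adapted to $Q$, the subgroup $X$ has degree $-1$ and $Z(S)$ has degree $1$. The successive factors of $V_n$ in the upper central series have degrees $1,2,\dots,n+1$. The element $\hat e$ lies in $V_n\cap Z_2(S)$, and Lemma \ref{l:lefschetz}(3) reads $Q=S_{-1}+[\hat e,S_{-1}]$. When $n=p-3$, the degrees $n+1$ and $-1$ are congruent modulo $p-1$, and $t$ no longer separates them. So the method needs some bound on the class in terms of $p$.

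Finally, the factor $p^{-1/8}$ in Theorem \ref{t:gap} cannot be replaced by anything of smaller order than $p^{-1}$. For the fusion system of $\PSL_3(p)$ with $3\nmid p-1$, we have $|S|=p^3$ and $\kk(\F,0)=p^2+p-1$, by \cite[Section 8]{KLLS}.

\appendix
\section{On Proposition \ref{p:lie}}

Results of this kind go back to Hall and Higman. We include a proof because $\dim V$ is not bounded here. Two theorems are used.
\begin{enumerate}
\item[(HH)] Let $Y$ be $p$-solvable with $O_p(Y)=1$, acting faithfully on a vector space in characteristic $p$. Then every element of order $p$ has a Jordan block of size at least $p-1$ \cite[Theorem B]{HallHigman}.
\item[(F)] Let $Y$ be quasisimple with a Sylow subgroup of order $p$, and suppose that $Y$ has a faithful indecomposable $kY$-module of dimension less than $2(p-1)/3$. Then $Y/Z(Y)\cong\PSL_2(p)$ \cite{Feit}.
\end{enumerate}
Standard facts on the simple groups are taken from \cite{GLS}.

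\begin{proof}[Proof of Proposition \ref{p:lie}]
For $Y\leq H$, the group $Y/O_p(Y)$ is faithful on the direct sum of the $Y$-composition factors of $V$, and this module is $c$-bounded. In a group with a faithful $c$-bounded module, nontrivial $p$-elements have order $p$, and (HH) gives:
\begin{equation}\label{e:HH}
\text{a $p$-element centralizes every $p'$-subgroup which it normalizes.}
\end{equation}

(1) Let $X$ be a simple section of least order which violates (1). Let $Y\leq H$ be minimal subject to mapping onto $X$. The kernel lies in $\Phi(Y)$, so it is nilpotent, and $Y$ is generated by $p$-elements. Replace $Y$ by $Y/O_p(Y)$. The kernel is then a $p'$-group, and it is central by \eqref{e:HH}. So $Y$ is quasisimple and has a faithful $c$-bounded $kY$-module $W$.

We claim that $X$ has cyclic Sylow $p$-subgroups. As $p$ is large, $X$ is neither sporadic nor the Tits group. If $X$ is alternating, then it has degree $p$ by minimality. Suppose that $X$ is of Lie type in characteristic $\ell\neq p$ and has noncyclic Sylow $p$-subgroups. The order formulae, together with \cite[Theorem 4.10.3]{GLS}, show that $p$ divides the order of a proper parabolic subgroup $P$ of $X$. But $O_\ell(P)$ is self-centralizing in $P$, so its preimage in $Y$ contradicts \eqref{e:HH}. This proves the claim.

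Thus $Y$ has a Sylow subgroup $\langle x\rangle$ of order $p$. Let $N$ be its normalizer. The module $\End(W)$ is $(2c-1)$-bounded, so its restriction to $N$ has no projective summand. By the Green correspondence, each indecomposable $kY$-summand of $\End(W)$ remains indecomposable on $N$.

The element $\log x$ spans a one-dimensional $N$-submodule of $\End(W)$. This submodule is nontrivial by Burnside's transfer theorem. Choose an indecomposable $kY$-summand $Z$ to which it projects nontrivially. An indecomposable $kN$-module is uniserial, its composition factors have equal dimension, and its length is the size of the Jordan blocks of $x$ \cite[\S\S5--6]{Alperin}. Hence $\dim Z\leq2c-1$. Since $Y$ acts nontrivially on $Z$, (F) gives $X\cong\PSL_2(p)$, a contradiction.

(2) We may assume that $O_p(H)=1$. Let $K_1,\dots,K_m$ be the components of $H$ of order divisible by $p$, and let $K$ be their product. By (1), they are of Lie type in characteristic $p$. Let $x\in H$ have order $p$. By \eqref{e:HH}, $x$ centralizes $O_{p'}(H)$.

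If $x$ did not normalize $K_i$, then it would act nontrivially on the product of the $\langle x\rangle$-conjugates of a Sylow $2$-subgroup of $K_i$. If $x$ induced an outer automorphism of $K_i$, then some $p$-element of $K_i\langle x\rangle$ would induce a field automorphism of order $p$, and would act nontrivially on a Cartan subgroup. Both are excluded by \eqref{e:HH}.

So $x$ induces an inner automorphism on each $K_i$. Therefore $x\in K\,C_H(F^*(H))\leq K\,F(H)$. As $F(H)$ is a $p'$-group, $x\in K$. Hence $K=O^{p'}(H)$.
\end{proof}

\end{document}
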